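\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\newcommand{\D}{\mathscr{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\x}{\mathfrak{x}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
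\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Annihilation of powers and change of factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F=(f_1,\dots,f_r)$ be a factorization of an analytic germ $f$. Bath proved that the annihilator of $F^S=f_1^{s_1}\cdots f_r^{s_r}$ is generated by derivations, for every $F$, if $f$ is strongly Euler-homogeneous, Saito-holonomic, and tame. We replace these three hypotheses by the strictly weaker one that the Jacobian ideal be of linear type. We also keep the first two and relax the bounds defining tameness by one, which is no restriction in dimension four. Generation by derivations then passes from any factorization to all of its refinements.

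In general the property depends on the factorization, and it can do so arbitrarily. For any set of partitions of $\{1,\dots,r\}$ we construct a non-reduced hyperplane arrangement $f_1\cdots f_r$ for which generation by derivations holds at exactly those partitions. Further examples show that our bounds on dimension and projective dimension are sharp. One of them is a reduced germ in six variables for which the annihilator of $f^s$ is generated by derivations, while the annihilator attached to its two irreducible factors is not.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a complex manifold of dimension $n$, let $\x\in X$, and write $\D=\D_{X,\x}$ for the germs of differential operators. A \emph{factorization} of a nonzero germ $f$ at $\x$ is a tuple $F=(f_1,\dots,f_r)$ of germs with product $f$. The factors need not be reduced or coprime. It determines two left ideals of $\D[S]=\D[s_1,\dots,s_r]$:
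\begin{enumerate}
\item the annihilator $\ann_{\D[S]}F^S$ of the symbol $F^S=\prod f_k^{s_k}$;
\item the ideal generated by
\[
\theta_F=\Big\{\delta-\sum_k s_k\frac{\delta f_k}{f_k}\ \Big|\ \delta\in\Der(-\log f)\Big\},
\]
where $\Der(-\log f)$ consists of the derivations $\delta$ with $\delta f\in(f)$.
\end{enumerate}
The second ideal lies in the first. When they are equal, the annihilator is \emph{generated by derivations}, and we say that $F$ \emph{satisfies} (D). This gives an explicit presentation of $\D[S]F^S$, the module from which the Bernstein--Sato ideal is defined.

Consider first the trivial factorization $(f)$. Calder\'on-Moreno and Narv\'aez-Macarro \cite[Proposition 1.15]{CN} proved (D) when $f$ is of \emph{linear Jacobian type}, meaning that the symmetric and Rees algebras of $(f,\partial_1f,\dots,\partial_nf)$ agree. Walther \cite[Corollary 3.23]{Walther} proved that strongly Euler-homogeneous, Saito-holonomic, tame germs are of linear Jacobian type. He also found a non-tame arrangement, the bracelet, for which (D) fails \cite[Example 5.7]{Walther}.

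For several factors, Maisonobe \cite{Maisonobe} treated a class of free divisors. Bath \cite[Theorem 1.1]{Bath} then proved that \emph{every factorization of a strongly Euler-homogeneous, Saito-holonomic, tame germ satisfies} (D). His application to the strong monodromy conjecture has since been extended to all arrangements by other methods \cite{DY,Wu26}, and the behaviour of Bernstein--Sato varieties under change of factorization has been studied in \cite{BathNote,vdV,Wu20}. We know of no weakening of the hypotheses of the annihilator theorem itself.

To compare factorizations, let $\pi$ be a partition of $\{1,\dots,r\}$ and let $F_\pi$ be obtained from $F$ by multiplying the factors in each block. We say that $F$ \emph{refines} $F_\pi$. Let $\ft_\pi\subseteq\C[S]$ be generated by the $s_j-s_k$ with $j,k$ in the same block. Section 2 proves the following extension of Bath's theorem.

\begin{theorem}\label{thm:main}
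Let $F$ be a factorization of a nonzero germ $f$, and let $G=F_\pi$.
\begin{enumerate}[(a)]
\item If $f$ is of linear Jacobian type, then $F$ satisfies \textup{(D)} and $\D[S]F^S$ is a free $\C[S]$-module.
\item Let $f$ be strongly Euler-homogeneous and Saito-holonomic, and suppose
\[
\pd\Omega^p(\log f)\le p+1\quad\text{for all }p.
\]
The last condition is automatic if $n\le4$. If $G$ satisfies \textup{(D)}, then so does $F$. In particular, all factorizations of $f$ satisfy \textup{(D)} if and only if $(f)$ does.
\item For arbitrary $f$, if $G$ satisfies \textup{(D)}, then
\[
\ann_{\D[S]}F^S=\bigcap_{j\ge0}\big(\D[S]\theta_F+\ft_\pi^{\,j}\D[S]\big).
\]
\end{enumerate}
\end{theorem}

By Walther's result, (a) contains Bath's theorem. Both (a) and (b) give (D) for all factorizations of some non-tame germs; see Examples \ref{ex:det} and \ref{ex:Bh}.

One would like to drop every hypothesis and prove that (D) is independent of the factorization, or at least that it passes to refinements. Both statements are false. In Section 4 we show that, in general, there is no relation at all among the factorizations $F_\pi$.

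\begin{theorem}\label{thm:universal}
Let $r\ge1$ and let $\mathscr P$ be any set of partitions of $\{1,\dots,r\}$. There are pairwise coprime products of linear forms $f_1,\dots,f_r$, not necessarily reduced, such that $F_\pi$ satisfies \textup{(D)} at the origin if and only if $\pi\in\mathscr P$.
\end{theorem}

Sections 4 and 5 also give reduced examples and examples in the lowest possible dimensions.

\begin{theorem}\label{thm:sharp}
There are strongly Euler-homogeneous, Saito-holonomic germs $f$ of the following kinds.
\begin{enumerate}[(a)]
\item $n=4$, $f=f_1f_2$ is reduced with irreducible factors, and $(f_1,f_2)$ satisfies \textup{(D)} but $(f)$ does not.
\item $n=5$, $f=f_1f_2^2$, and $(f)$ satisfies \textup{(D)} but $(f_1,f_2^2)$ does not.
\item $n=6$, $f=f_1f_2$ is reduced with irreducible factors, and $(f)$ satisfies \textup{(D)} but $(f_1,f_2)$ does not.
\item $n=8$ and $f$ is a reduced central arrangement. Both $(f)$ and the factorization into linear forms satisfy \textup{(D)}, but an intermediate factorization does not.
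\end{enumerate}
\end{theorem}

This gives the exact thresholds for strongly Euler-homogeneous, Saito-holonomic germs. For $n\le3$ they are tame, and (D) always holds. For $n=4$ it passes to refinements but not conversely. From $n=5$ on it need not pass in either direction. Since $\pd\Omega^p(\log f)\le p+2$ when $n=5$, the bound $p+1$ in Theorem \ref{thm:main}(b) is also sharp.

We use the logarithmic complex of induced $\D$-modules, as in Bath--Saito \cite{BS}, and its associated graded complex, a version of the complexes of \cite{CDFV,Walther}. The twisted differential on the local cohomology of logarithmic forms was used by Bath \cite{BathLCT} for the logarithmic comparison theorem. In Section 3 we use it to find the values of $S$ at which the logarithmic complex is not a resolution. Multiplying $f$ by transversal hypersurfaces cuts this set down to finitely many points, and products then let us prescribe the outcome for each factorization. Appendix A contains two lemmas on complexes.

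We leave three questions open. We do not know whether Theorem \ref{thm:main}(b) needs strong Euler-homogeneity and Saito-holonomicity. We do not know whether Theorems \ref{thm:universal} and \ref{thm:sharp}(b) can be realized by reduced germs. Nor do we know whether, for a reduced arrangement, (D) always passes from $(f)$ to the factorization into linear forms.

\section{The $\D[S]$-Annihilator under Refinement}

Put $R=\mathscr O_{X,\x}$ and fix coordinates $x_1,\dots,x_n$. The module $\Der(-\log f)$ does not depend on the factorization, so merging factors amounts to identifying variables. The proofs in this section all exploit this fact.

\subsection{Hypotheses and Notation.} \text{ }

We write $\Omega^p(\log f)$ for Saito's logarithmic forms \cite{Saito} along the reduced equation $f_\red$. These modules are reflexive, and $\Omega^0(\log f)=R$.

\begin{definition}
The germ $f$ is \emph{tame} if $\pd\Omega^p(\log f)\le p$ for all $p$. It is \emph{strongly Euler-homogeneous} if at each nearby zero of $f$ there is a derivation $E$ that vanishes there and satisfies $Ef=f$. It is \emph{Saito-holonomic} if, for each $i$, the set of nearby points at which the logarithmic derivations span a space of dimension at most $i$ has dimension at most $i$.
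\end{definition}

Give each $\partial_i$ and each $s_k$ order one, so that $\gr\D[S]=R[Y,S]$ with $y_i$ the symbol of $\partial_i$. As in \cite{Bath}, let $\widetilde L_F$ be the ideal generated by the symbols of the elements of $\theta_F$. Set
\[
M_F=\D[S]/\D[S]\theta_F,\qquad
K_F=\ann F^S/\D[S]\theta_F,\qquad
\Sigma_F=R[Y,S]/\widetilde L_F .
\]
Thus (D) means $K_F=0$. Every derivation is logarithmic once $f$ is inverted, so
\begin{equation}\label{eq:local}
M_F[f^{-1}]=R[f^{-1},S]F^S,\qquad \Sigma_F[f^{-1}]=R[f^{-1},S].
\end{equation}
The second identification sends $y_i$ to $\sum_k s_k\partial_if_k/f_k$. In particular $K_F$ is the $f$-power torsion of $M_F$. For $G=F_\pi$, the product rule gives
\begin{equation}\label{eq:spec}
M_F/\ft_\pi M_F=M_G,\qquad \Sigma_F/\ft_\pi\Sigma_F=\Sigma_G .
\end{equation}
Any refinement is a succession of steps in each of which just two factors are merged. For such a step $\ft_\pi$ is generated by one linear form $t$.

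\subsection{Linear Jacobian Type.} \text{ }

The ring $\Sigma_{(f)}$ is the symmetric algebra of $(f,\partial_1f,\dots,\partial_nf)$. Its quotient by the $f$-power torsion is the Rees algebra. So $f$ is of linear Jacobian type exactly when $\Sigma_{(f)}$ is a domain.

\begin{prop}\label{prop:domain}
If $F$ refines $G$ and $\Sigma_G$ is a domain, then $\Sigma_F$ is a domain.
\end{prop}

\begin{proof}
We may assume $\ft_\pi=(t)$. Let $T\subseteq\Sigma_F$ be the $f$-power torsion. It is the kernel of the map to $R[f^{-1},S]$, and it is a graded ideal. An element of $T$ maps to zero in $\Sigma_G$, so it equals $tb$ for some $b\in\Sigma_F$. Since $t$ is a nonzerodivisor on $R[f^{-1},S]$, we have $b\in T$. Hence $T=tT$. As $t$ has degree one and $T$ lives in non-negative degrees, $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Proposition \ref{prop:domain}, $\widetilde L_F$ is the kernel of the map $\phi\colon R[Y,S]\to R[f^{-1},S]$. If $Q\in\D[S]$ has order $j$, then the part of $(QF^S)/F^S$ of degree $j$ in $S$ is the image under $\phi$ of the symbol of $Q$. So, as in \cite[Section 2]{Bath},
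\[
\widetilde L_F\subseteq\gr(\D[S]\theta_F)\subseteq\gr(\ann F^S)\subseteq\ker\phi=\widetilde L_F .
\]
Induction on the order gives (D). Moreover $\gr(\D[S]F^S)=\Sigma_F$.

Pass from $F$ to $(f)$ by merging two factors at a time, with corresponding linear forms $t_1,\dots,t_{r-1}$. Each successive quotient of $\Sigma_F$ is a domain in which the next form is nonzero, and $s\neq0$ in $\Sigma_{(f)}$. Thus $t_1,\dots,t_{r-1},s_r$ is a regular sequence on $\Sigma_F$. Being non-negatively graded, $\Sigma_F$ therefore has a homogeneous $\C[S]$-basis. This lifts to a filtered $\C[S]$-basis of $\D[S]F^S$.
\end{proof}

For $A\in\C^r$ put $Q_A=\D[S]F^S/(S-A)\D[S]F^S$, and let $\nabla_A\colon Q_A\to Q_{A-1}$ be induced by $S\mapsto S+1$. The next statement extends Theorems 1.6 and 1.7 of \cite{Bath}.

\begin{cor}
If $f$ is of linear Jacobian type, then $\nabla_A$ is injective if and only if it is surjective.
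\end{cor}

\begin{proof}
The filtered basis shows that $\gr Q_A=\Sigma_F/(S)=\Sigma_{(f)}/(s)$ for all $A$. This ring has dimension at most $n$, since $\Sigma_{(f)}$ is a domain of dimension $n+1$. So $Q_A$ and $Q_{A-1}$ are holonomic with the same characteristic cycle. The kernel and cokernel of $\nabla_A$ then have equal characteristic cycles.
\end{proof}

We recall a splitting that will be used twice. Let $f$ be a reduced polynomial, weighted homogeneous of positive degree for the Euler field $E$. Put $\cA^p_f=\ker(\dd f\wedge\colon\Omega^p\to\Omega^{p+1})$. Then contraction $\iota_E$ is injective on $\cA_f^{p+1}$ and
\begin{equation}\label{eq:split}
\Omega^p(\log f)=f^{-1}\cA_f^p\oplus f^{-1}\iota_E\cA_f^{p+1};
\end{equation}
see \cite[Lemma 1.4]{BS}. So $f$ is tame if and only if $\pd\cA_f^{p+1}\le p$ for all $p$.

\begin{example}\label{ex:det}
The generic $3\times3$ determinant $f$ is of linear Jacobian type by Huneke \cite{Huneke}. It is not tame. Otherwise $\mathcal H=\cA^5_f/\dd f\wedge\Omega^4$ would have projective dimension at most $5$, hence depth at least $4$.

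Away from the origin, the critical locus of $f$ is the variety $W$ of matrices of rank one. Along $W$ the function $f$ is Morse--Bott, with normal bundle $\mathcal N$ of rank four. Hence $\mathcal H|_W\simeq\det\mathcal N^*\otimes\Omega^1_W$. The Hessian gives $\mathcal N\simeq\mathcal N^*$, and $\operatorname{Pic}W=\mathbb Z$, so $\det\mathcal N$ is trivial. Now $W$ is the punctured cone over $\PP^2\times\PP^2$. So $H^1(W,\Omega^1_W)$ contains the quotient of $H^1(\PP^2\times\PP^2,\Omega^1)=\C^2$ by the hyperplane class. Thus $\mathcal H$ has depth at most $2$.
\end{example}

\subsection{The Logarithmic Complex.} \text{ }

\begin{definition}
Put $\eta_F=\dd f_\red/f_\red+\sum_k s_k\,\dd f_k/f_k$. Let $C_F$ be the complex of right $\D[S]$-modules with $C_F^p=\Omega^p(\log f)\otimes_R\D[S]$ and differential
\[
\omega\otimes Q\longmapsto(\dd\omega+\eta_F\wedge\omega)\otimes Q+\sum_i(\dd x_i\wedge\omega)\otimes\partial_iQ .
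\]
Filter $C_F^p$ by order, shifted by $p$, and put $\cL_F=\gr C_F$. Its terms are the modules $\Omega^p(\log f)\otimes_RR[Y,S]$. Its differential is the wedge product with $\sum y_i\,\dd x_i+\sum s_k\,\dd f_k/f_k$.
\end{definition}

Let $\omega_0=\dd x_1\wedge\dots\wedge\dd x_n/f_\red$. Then $\omega_0$ generates $\Omega^n(\log f)$, and $\Omega^{n-1}(\log f)$ consists of the $\iota_\delta\omega_0$ with $\delta$ logarithmic. The last differential of $C_F$ is
\[
\iota_\delta\omega_0\otimes1\longmapsto\omega_0\otimes\Big(\delta+\operatorname{div}\delta+\sum_k s_k\frac{\delta f_k}{f_k}\Big).
\]
The transposition $\partial_i\mapsto-\partial_i$ carries the operator on the right to $-\delta+\sum s_k\delta f_k/f_k$. So it identifies $H^n(C_F)$ with $M_F$ and $H^n(\cL_F)$ with $\Sigma_F$. Contraction with logarithmic derivations gives homotopies showing that, under this identification, $\widetilde L_F$ kills all cohomology of $\cL_F$.

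\begin{lemma}\label{lem:height}
If $f$ is Saito-holonomic, the symbols of its logarithmic derivations generate an ideal of height at least $n$ in $R[Y]$. If $f$ is also strongly Euler-homogeneous, then $\widetilde L_F+(f)$ has height at least $n+1$ in $R[Y,S]$.
\end{lemma}

\begin{proof}
Let $\q$ be a prime containing the ideal in question, and let the germ $Z=V(\q\cap R)$ have dimension $j$. The symbols are linear forms in the polynomial variables. So $\height\q$ is at least $n-j$ plus their rank at a general point of $Z$. By Saito-holonomicity their $Y$-parts have rank at least $j$ there. In the second case $f$ vanishes on $Z$. A strong Euler field at the chosen point then contributes a further form $-\sum c_ks_k$ with $\sum c_k=1$ and no $Y$-part.
\end{proof}

\begin{prop}\label{prop:acyclic}
Let $f$ be Saito-holonomic.
\begin{enumerate}[(a)]
\item If $f$ is strongly Euler-homogeneous and $\pd\Omega^p(\log f)\le p+1$ for all $p$, then $\cL_F$ is exact in degrees less than $n$.
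\item If $f$ is tame, then $\cL_F/(S)\cL_F$ is exact in degrees less than $n$.
\end{enumerate}
\end{prop}

\begin{proof}
After inverting $f$, the complex $\cL_F$ is the Koszul complex of a regular sequence. So its cohomology in degrees less than $n$ is killed by a power of $f$, as well as by $\widetilde L_F$. Part (a) follows from Lemmas \ref{lem:height} and \ref{lem:acyclic} with $\tau=1$. The cohomology of $\cL_F/(S)\cL_F$ is killed by the symbols of the logarithmic derivations. So (b) follows from the same lemmas with $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
If $n\le4$, reflexive modules have projective dimension at most $2$, so the bound on $\pd\Omega^p(\log f)$ holds. For the main assertion we may assume $\ft_\pi=(t)$. Proposition \ref{prop:acyclic}(a) applies to both $F$ and $G$.

Since $H^{n-1}(\cL_F)=0$, the last differential of $C_F$ is strict, and so $\gr M_F=\Sigma_F$. Since $H^{n-1}(\cL_G)=0$, the exact sequence
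\[
0\to\cL_F\xrightarrow{\ t\ }\cL_F\to\cL_G\to0
\]
shows that $t$ is a nonzerodivisor on $\Sigma_F$. Hence multiplication by $t$ raises the order of every nonzero element of $M_F$ by exactly one.

Suppose $K_F\ne0$, and take a nonzero $b\in K_F$ of least order. Its image in $M_G$ lies in $K_G=0$, so $b=tb'$ by \eqref{eq:spec}. As $R[f^{-1},S]F^S$ has no $t$-torsion, $b'\in K_F$. But $b'$ has smaller order than $b$.
\end{proof}

\subsection{Arbitrary Germs.} \text{ }

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Put $\ft=\ft_\pi$ and $P=R[f^{-1},S]F^S$. Choose a basis of the linear forms in $\ft$. The monomials of degree $j$ in this basis give maps
\[
M_G^{\oplus c}\twoheadrightarrow\ft^jM_F/\ft^{j+1}M_F\longrightarrow\ft^jP/\ft^{j+1}P=(P/\ft P)^{\oplus c},
\]
where $c$ is the number of monomials. The composite is injective, because $G$ satisfies (D). So the second map is injective for every $j$, and $K_F\subseteq\bigcap_j\ft^jM_F$. The reverse inclusion holds because $\bigcap_j\ft^jP=0$.
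\end{proof}

\section{The Obstruction at the Origin}

We now develop a test for (D) that applies to weighted homogeneous polynomials which are tame away from the origin. It has two parts: a reduction to finite-dimensional local cohomology, and a description of what happens when a transversal hypersurface is added.

From here on $R=\C[x_1,\dots,x_n]$ with positive integral weights $w_i$, and $\D$ is the Weyl algebra. Put $E=\sum w_ix_i\partial_i$, $\m=(x_1,\dots,x_n)$, and $X^\circ=\C^n\setminus\{0\}$. All $f_k$ are weighted homogeneous. The constructions of Section 2 make sense algebraically and commute with the flat extension to analytic local rings. Since $K_F$ is graded, it is zero if and only if its analytic germ at the origin is zero.

\subsection{Admissible Polynomials.} \text{ }

For a prime $\p\subseteq\C[S]$ with residue field $\kappa(\p)$, define the \emph{amplitude}
\[
\amp_F(\p)=n-\min\{j\mid H^j(C_F\otimes_{\C[S]}\kappa(\p))\neq0\}.
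\]
The top cohomology is nonzero by \eqref{eq:local}, so $\amp_F(\p)\ge0$. Lemma \ref{lem:amplitude} gives the following criterion.

\begin{lemma}\label{lem:criterion}
Suppose $K_F$ is a torsion $\C[S]$-module and $\amp_F(\p)\le\height\p$ for all $\p$. Then $F$ satisfies \textup{(D)} if and only if $\amp_F(\p)<\height\p$ for all $\p\ne0$.
\end{lemma}

\begin{proof}
Since $M_F/K_F$ is torsion-free over $\C[S]$, the module $K_F$ is the full torsion submodule of $M_F$. It vanishes exactly when $M_F$ has no nonzero associated prime in $\C[S]$.
\end{proof}

\begin{definition}
Let $n\ge4$. A reduced, nonconstant, weighted homogeneous polynomial $u$ is \emph{admissible} if it is strongly Euler-homogeneous, Saito-holonomic, tame on $X^\circ$, and
\begin{equation}\label{eq:adm}
H^q_\m(\Omega^p(\log u))=0\qquad\text{for }q\ge3,\ p+q<n .
\end{equation}
For $n=4$ the last condition is automatic. Put
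\[
N^p(u)=H^2_\m(\Omega^p(\log u))=H^1(X^\circ,\Omega^p(\log u)),\qquad N(u)=\bigoplus_{p\le n-3}N^p(u).
\]
\end{definition}

Note that $N^0(u)=0$. By local duality $N^p(u)$ is dual to $\Ext^{n-2}_R(\Omega^p(\log u),R)$. For $p\le n-3$ this module is supported at the origin, so $N(u)$ is finite-dimensional.

Let $\kappa\supseteq\C$ be a field, and let $\eta$ be a $\kappa$-linear combination of logarithmic differentials of factors of $u$. The operator $\nabla_\eta=\dd+\eta\wedge$ acts on \v Cech cochains and makes $N^\bullet(u)\otimes\kappa$ a complex. We suppress $\otimes\kappa$ from now on. Cartan's formula gives
\begin{equation}\label{eq:cartan}
\iota_E\nabla_\eta+\nabla_\eta\iota_E=w+\iota_E\eta\qquad\text{in weight }w .
\end{equation}
So this complex is exact in weight $w$ unless $w+\iota_E\eta=0$.

\begin{prop}\label{prop:row}
Suppose $f$ is strongly Euler-homogeneous and $u=f_\red$ is admissible.
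\begin{enumerate}[(a)]
\item $K_F$ is a torsion $\C[S]$-module.
\item Let $\eta$ be the image of $\eta_F$ over $\kappa(\p)$. For $j<n$,
\[
H^j(C_F\otimes\kappa(\p))\ne0\iff H^{j-2}(N^\bullet(u),\nabla_\eta)\neq0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \cite[Theorem 1.1]{Bath}, $K_F$ is supported at the origin. If $K_F\otimes\C(S)\neq0$, it therefore has a nonzero homogeneous element $b$, of weight $w$ say, with $\m b=0$. Writing $E=\sum w_i\partial_ix_i-\sum w_i$ gives $Eb=-(\sum w_i)b$. But $E-\sum s_k\deg f_k\in\theta_F$ gives $Eb=(w+\sum s_k\deg f_k)b$. This is a contradiction.

(b) Put $\kappa=\kappa(\p)$ and $C=C_F\otimes\kappa$, and extend the scalars of $R$ and $\D$ to $\kappa$. For the order filtration, $\gr C=(\cL_F/(S)\cL_F)\otimes\kappa$. By Proposition \ref{prop:acyclic}(b), $H^j(C)$ is supported at the origin for $j<n$. It therefore equals the local hypercohomology $H^j_\m(C)$, formed using the right $R$-module structure. Since $\D$ is free over $R$, the \v Cech complex gives a spectral sequence of right $\D$-modules
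\[
E_1^{p,q}=H^q_\m(\Omega^p(\log u))\otimes_R\D\ \Longrightarrow\ H^{p+q}_\m(C).
\]
The rows $q\le1$ vanish by reflexivity. The terms with $q\ge3$ and $p+q<n$ vanish by \eqref{eq:adm}. Hence $H^j(C)=E_2^{j-2,2}$ for $j<n$.

By Kashiwara's equivalence, a right $\D$-module supported at the origin is a direct sum of copies of $\D/\m\D$. So $-\otimes_\D R$ is exact and faithful on such modules. This functor carries the row $q=2$ to $(N^\bullet(u),\nabla_\eta)$.
\end{proof}

\subsection{Adding a Transversal Hypersurface.} \text{ }

Let $u$ be admissible. Call a nonconstant weighted homogeneous $g$ \emph{transversal} to $u$ if, at each zero of $g$ in $X^\circ$, some logarithmic derivation $\delta$ of $u$ has $\delta g\neq0$. Straightening $\delta$ gives local analytic coordinates with
\begin{equation}\label{eq:product}
g=z_n,\qquad u=\text{unit}\cdot u'(z_1,\dots,z_{n-1}).
\end{equation}
So $ug$ is Saito-holonomic and tame on $X^\circ$. Every product $u^ig^j$ with $i,j>0$ is strongly Euler-homogeneous: use $E$ at the origin, $z_n\partial_{z_n}$ at the other zeros of $g$, and the hypothesis on $u$ elsewhere.

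By Saito-holonomicity, the locus where the logarithmic derivations of $u$ have rank $i$ is smooth, and they span its tangent spaces. So Bertini's theorem shows that a general $g$, of any degree divisible by all the $w_i$, is transversal to $u$.

\begin{prop}\label{prop:lefschetz}
Let $u$ be admissible and let $g$ be transversal to $u$. Suppose $e=\deg g$ exceeds the difference of any two weights of $N(u)$. Then $ug$ is admissible, and
\[
N^p(ug)=N^p(u)\oplus\frac{\dd g}{g}\wedge N^{p-1}(u)\qquad(p\le n-3),
\]
where both natural maps to $N^p(ug)$ are injective. If the coefficient $\beta$ of $\dd g/g$ in $\eta$ is nonzero, then $(N^\bullet(ug),\nabla_\eta)$ is exact in degrees at most $n-3$.
\end{prop}

\begin{proof}
Work on $X^\circ$, and let $Z\subseteq X^\circ$ be the smooth hypersurface $g=0$. Put
\[
\cF^p=\Omega^p(\log u),\qquad\cE^p=\Omega^p(\log ug),\qquad\cG^p=\Omega^p_Z(\log u|_Z).
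\]
The coordinates \eqref{eq:product} show that the following sequences are exact:
\begin{gather}
0\to\cF^p\xrightarrow{\ g\ }\cF^p\to\cF^p|_Z\to0,\label{eq:s1}\\
0\to\cG^{p-1}\xrightarrow{\dd g\wedge}\cF^p|_Z\to\cG^p\to0,\label{eq:s2}\\
0\to\cF^p\to\cE^p\xrightarrow{\res}\cG^{p-1}\to0.\label{eq:s3}
\end{gather}
The first maps in \eqref{eq:s1} and \eqref{eq:s2} raise weights by $e$. Condition \eqref{eq:adm} says that $H^q(\cF^p)=0$ for $q\ge2$ and $p+q\le n-2$.

\emph{Step 1: higher cohomology.} By \eqref{eq:s1}, $H^q(\cF^p|_Z)=0$ for $q\ge2$ and $p+q\le n-3$. By \eqref{eq:s2} and induction on $p$, $H^q(\cG^p)=0$ in the same range. Then \eqref{eq:s3} gives \eqref{eq:adm} for $ug$. So $ug$ is admissible.

\emph{Step 2: restriction.} We claim that the restriction $\varrho\colon N^p(u)\to H^1(\cG^p)$ is injective for $p\le n-3$ and bijective for $p\le n-4$. By the choice of $e$ we have $gN(u)=0$. So \eqref{eq:s1} gives both assertions for the map $N^p(u)\to H^1(\cF^p|_Z)$.

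By \eqref{eq:s2} and induction on $p$, the kernel of $H^1(\cF^p|_Z)\to H^1(\cG^p)$ is $\dd g\wedge\varrho(N^{p-1}(u))$. This kernel has no weight in common with $N^p(u)$, again by the choice of $e$. So $\varrho$ is injective. The cokernel of the same map embeds in $H^2(\cG^{p-1})$, which is zero for $p\le n-4$ by Step 1. This proves the claim.

\emph{Step 3: residues.} For $b\in N^p(u)$ we have
\begin{equation}\label{eq:res}
\res\Big(\frac{\dd g}{g}\wedge b\Big)=\varrho(b),\qquad\res(\nabla_\eta b)=\beta\varrho(b).
\end{equation}
Let $p\le n-3$. The first formula and Step 2 show that $N^p(u)\to N^p(ug)$ is injective, and that $\res\colon N^p(ug)\to H^1(\cG^{p-1})$ maps $(\dd g/g)\wedge N^{p-1}(u)$ isomorphically onto its target. With \eqref{eq:s3}, this gives the direct sum.

Finally let $\beta\neq0$ and let $c\in N^p(ug)$ be closed. Write $\res c=\varrho(b)$ with $b\in N^{p-1}(u)$. Then $c'=c-\beta^{-1}\nabla_\eta b$ is closed and has residue zero, so it lies in $N^p(u)$. By \eqref{eq:res}, $\beta\varrho(c')=0$. Hence $c'=0$ and $c$ is exact.
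\end{proof}

\begin{cor}\label{cor:four}
Let $u$ be an admissible homogeneous polynomial in four variables. Suppose $N^1(u)=\C\nu$, where $\nu\ne0$ has weight $w$ and
\[
\dd\nu+\gamma\frac{\dd u}{u}\wedge\nu=0\quad\text{for }\gamma=-w/\deg u .
\]
Let $h_1,\dots,h_\ell$ be general linear forms. Let $F$ be a tuple of monomials in $u,h_1,\dots,h_\ell$ in which all of these occur, and write $\eta_F=\beta_0\,\dd u/u+\sum\beta_i\,\dd h_i/h_i$. Then $K_F$ is $\C[S]$-torsion, and
\[
\amp_F(\p)=\begin{cases}1&\text{if }\p\supseteq(\beta_0-\gamma,\beta_1,\dots,\beta_\ell),\\0&\text{otherwise.}\end{cases}
\]
\end{cor}

\begin{proof}
The space $N(u)$ has a single weight, so Proposition \ref{prop:lefschetz} applies with $e=1$. Applying it $\ell$ times shows that $f_\red$ is admissible, $f$ is strongly Euler-homogeneous, and $N(f_\red)=\C\nu$. By Proposition \ref{prop:row}, $K_F$ is torsion, and the amplitude is $1$ if $\nabla_\eta\nu=0$ and is $0$ otherwise.

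Any one of the $h_i$ can be added last. So $\nabla_\eta\nu=0$ forces every $\beta_i$ with $i\ge1$ to vanish in $\kappa(\p)$. Then \eqref{eq:cartan} forces $\beta_0=\gamma$. The converse is the hypothesis on $\nu$.
\end{proof}

\section{Hyperplane Arrangements}

We first check that the bracelet satisfies the hypotheses of Corollary \ref{cor:four}. Products of arrangements built from it then give Theorem \ref{thm:universal}.

\subsection{The Bracelet.} \text{ }

Let $V\simeq\C^4$ be the space of $3\times3$ matrices $(x_{ij})$ with all row and column sums zero, and put $B=\prod_{i,j}x_{ij}$. Up to coordinates this is the arrangement of \cite[Example 5.3]{CDFV} and \cite[Example 5.7]{Walther}, where it is known not to be tame. Arrangements are strongly Euler-homogeneous and Saito-holonomic, and those of rank at most three are tame. So $B$ is admissible.

We derive the resolution of its derivation module by hand. For a machine computation of a resolution of the same shape, see \cite[Section 3]{NS}.

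\begin{lemma}\label{lem:bracelet}
We have $N^1(B)=\C\nu$, where $\nu\neq0$ has weight $-3$ and satisfies $\dd\nu+\frac13(\dd B/B)\wedge\nu=0$.
\end{lemma}

\begin{proof}
A logarithmic derivation has the form $x_{ij}\mapsto c_{ij}x_{ij}$. Here $c=\sum c_{ij}e_{ij}\in R^9$ is any vector for which the matrix $(c_{ij}x_{ij})$ has zero row and column sums. The syzygies of three pairwise independent linear forms $l_1,l_2,l_3$ with sum zero are freely generated by $(1,1,1)$ and $(l_2,-l_1,0)$. Put
\[
v_i=x_{i2}e_{i1}-x_{i1}e_{i2},\qquad v'_j=x_{2j}e_{1j}-x_{1j}e_{2j}.
\]
The conditions on $c$ then say that there are (unique) expressions
\[
c=\sum_i\Big(a_i\sum_je_{ij}+b_iv_i\Big)=\sum_j\Big(a_j'\sum_ie_{ij}+b_j'v_j'\Big).
\]

Let $\phi\colon R^9\to V^*\otimes R$ send $e_{ij}$ to $x_{ij}\otimes1$. Its kernel is generated by the three row sums and the three column sums of the $e_{ij}$. So $c\mapsto(b,b')$ identifies $\Der(-\log B)/RE$ with the module of $(b,b')\in R^6$ such that $\sum b_i\phi(v_i)=\sum b'_j\phi(v'_j)$.

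The elements $\phi(v_i)$ and $\phi(v_j')$ are the Koszul boundaries of $x_{i1}\wedge x_{i2}$ and $x_{1j}\wedge x_{2j}$. These six bivectors form a basis of $\bigwedge^2V^*$. Indeed, modulo the four with $i,j\le2$, the other two are $x_{11}\wedge x_{22}\pm x_{12}\wedge x_{21}$. Therefore $\Der(-\log B)/RE$ is the kernel of the Koszul differential $\bigwedge^2V^*\otimes R\to V^*\otimes R$. A derivation has weight $\deg b+1$, so we obtain a resolution
\begin{equation}\label{eq:resolution}
0\to R(-3)\to R(-2)^4\to\Der(-\log B)/RE\to0
\end{equation}
in which the entries of the first map form a basis of $V^*$.

Let $\Omega_0^p\subseteq\Omega^p(\log B)$ be the kernel of $\iota_E$. Since $\iota_E(\dd B/B)=9$, the contraction $\iota_E$ is a split surjection $\Omega^p(\log B)\to\Omega_0^{p-1}$. Dualizing \eqref{eq:resolution} gives an exact sequence
\[
0\to\Omega^1_0\to R(2)^4\to R(3)\to\C(3)\to0 .
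\]
So $N^1(B)=H^2_\m(\Omega_0^1)$ is one-dimensional, of weight $-3$.

Next, $\Omega^2_0=\iota_E\Omega^3(\log B)$ is isomorphic to $\Der(-\log B)/RE$ up to a shift. It has depth three by \eqref{eq:resolution}. Hence $\iota_E\colon N^2(B)\to N^1(B)$ is injective. For $\eta=\frac13\dd B/B$, formula \eqref{eq:cartan} gives $\iota_E\nabla_\eta\nu=(-3+3)\nu=0$. So $\nabla_\eta\nu=0$.
\end{proof}

\begin{example}\label{ex:Bh}
Let $h$ be a general linear form and $f=Bh$. This arrangement is not tame, because $N^1(f)\neq0$. For the factorization $(f)$ we have $\beta_0=\beta_1=s+1$, and $(\beta_0,\beta_1)=(1/3,0)$ is impossible. So $\amp_{(f)}$ is identically zero and $(f)$ satisfies (D). By Theorem \ref{thm:main}(b), every factorization of $Bh$ satisfies (D).
\end{example}

\subsection{Prescribing the Factorizations.} \text{ }

If $F'$ and $F''$ are $r$-tuples of polynomials in disjoint sets of variables, write $F'F''=(f_1'f_1'',\dots,f_r'f_r'')$.

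\begin{lemma}\label{lem:product}
We have $\amp_{F'F''}=\amp_{F'}+\amp_{F''}$. If $K_{F'}$ and $K_{F''}$ are $\C[S]$-torsion, then so is $K_{F'F''}$.
\end{lemma}

\begin{proof}
The natural map $\Omega^\bullet(\log f')\otimes_\C\Omega^\bullet(\log f'')\to\Omega^\bullet(\log f'f'')$ is an isomorphism, since both sides are reflexive and agree in codimension one. Hence $C_{F'F''}=C_{F'}\otimes_{\C[S]}C_{F''}$. The first claim is the K\"unneth formula over $\kappa(\p)$.

In top degree we get $M_{F'F''}=M_{F'}\otimes_{\C[S]}M_{F''}$. Over the field $\C(S)$, the two factors embed in their localizations at $f'$ and $f''$. So their tensor product embeds in its localization at $f'f''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
If $\mathscr P$ contains every partition, take $f_k=x_k$. Otherwise fix general linear forms $h_1,\dots,h_r$ on $V$. For each $\rho\notin\mathscr P$ choose positive multiples $m_1,\dots,m_r$ of $3$ such that $m_j=m_k$ exactly when $j$ and $k$ lie in the same block of $\rho$. Put
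\[
F^\rho=\big(B^{2m_1/3}h_1^{m_1},\ h_2^{m_2},\ \dots,\ h_r^{m_r}\big),\qquad A^\rho=(-1/m_1,\dots,-1/m_r).
\]
For this tuple $\beta_0=1+2m_1s_1/3$ and $\beta_k=1+m_ks_k$. The equations $\beta_1=\dots=\beta_r=0$ define the point $A^\rho$, and there $\beta_0=1/3$. By Lemma \ref{lem:bracelet} and Corollary \ref{cor:four}, $\amp_{F^\rho}$ equals $1$ at $A^\rho$ and $0$ at every other prime. Different partitions $\rho$ give different points $A^\rho$.

Let $|\rho|$ be the number of blocks of $\rho$. Let $F$ be the product, in disjoint sets of variables, of $|\rho|$ copies of $F^\rho$ for each $\rho\notin\mathscr P$. Its entries are pairwise coprime products of linear forms.

Now fix a partition $\pi$. The parameter space of $F_\pi$ is the linear subspace $L_\pi=V(\ft_\pi)\subseteq\C^r$, of dimension $|\pi|$. Apply Corollary \ref{cor:four} and Lemma \ref{lem:product} to the tuples $(F^\rho)_\pi$. They show that $K_{F_\pi}$ is torsion, and that $\amp_{F_\pi}$ equals $|\rho|$ at each point $A^\rho\in L_\pi$ and is zero at every other prime.

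The point $A^\rho$ lies in $L_\pi$ exactly when each block of $\pi$ is contained in a block of $\rho$. In that case $|\rho|\le|\pi|$, with equality only for $\pi=\rho$. Closed points of $L_\pi$ have height $|\pi|$. So Lemma \ref{lem:criterion} applies, and (D) fails for $F_\pi$ exactly when $\pi\notin\mathscr P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(d)]
Take $f=B(x)h(x)B(y)h(y)$ on $V\times V$. By Example \ref{ex:Bh} and Lemma \ref{lem:product}, $\amp_{(f)}$ is identically zero, so $(f)$ satisfies (D). For the factorization into linear forms, $M_F$ is the tensor product over $\C$ of two copies of the corresponding module for $Bh$. Each copy embeds in its localization by Example \ref{ex:Bh}, so this factorization satisfies (D) too.

For $(B(x)B(y),h(x)h(y))$ the amplitude is $2$ at the point $(-2/3,-1)\in\C^2$ and zero elsewhere. So (D) fails by Lemma \ref{lem:criterion}.
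\end{proof}

\section{Germs in Dimensions Four, Five, and Six}

To prove the rest of Theorem \ref{thm:sharp} we need an admissible polynomial in five variables with a closed class in $N^1$. We obtain one from a variety with nonzero irregularity.

We use the description of generic projections due to Roberts \cite{Roberts}; see also \cite{Doherty}. Let $W$ be a smooth projective variety of dimension two or three, embedded by a sufficiently high power of an ample line bundle. A general linear projection maps $W$ finitely and birationally onto a hypersurface whose local analytic equations are among
\begin{equation}\label{eq:normalforms}
z_1\cdots z_j,\qquad z_1^2-z_2^2z_3,\qquad (z_1^2-z_2^2z_3)z_4 .
\end{equation}
These germs are strongly Euler-homogeneous and Saito-holonomic. They are tame, since germs in three variables are tame and multiplication by a new variable preserves tameness.

\begin{lemma}\label{lem:elliptic}
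For $n=4$ and $n=5$ there is an irreducible admissible homogeneous polynomial $u$ in $n$ variables with $N^1(u)=\C\nu$, where $\nu\neq0$ has weight zero and $\dd\nu=0$. For $n=5$ we may take $\deg u$ odd.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a smooth plane cubic and put $W=\Gamma\times\PP^{n-3}$. Embed $W$ by a large odd power $\mathscr M$ of $\mathscr O(1,1)$. Let $\mu\colon W\to\PP^{n-1}$ be a general projection, and let $u$ be the equation of its image. For $n=5$ we have $\mathscr O(1,1)^3=9$, so $\deg u$ is odd. By \eqref{eq:normalforms}, $u$ is strongly Euler-homogeneous, Saito-holonomic, and tame on $X^\circ$.

The normalization of $R/(u)$ is $\widetilde R=\bigoplus_wH^0(W,\mathscr M^w)$. For a divisor with normal crossings in codimension one, the residues of logarithmic one-forms are exactly the functions on the normalization \cite[(2.8), (2.13)]{Saito}. So there is an exact sequence
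\[
0\to\Omega^1\to\Omega^1(\log u)\to\widetilde R\to0 .
\]
For $2\le q\le n-2$ it gives $H^q_\m(\Omega^1(\log u))=\bigoplus_{w\in\mathbb Z}H^{q-1}(W,\mathscr M^w)$. By the K\"unneth formula this is $H^1(W,\mathscr O_W)=\C$ for $q=2$, and it is zero for $q=3$ when $n=5$. Thus $u$ is admissible, and $N^1(u)$ is one-dimensional of weight zero.

It remains to show that its generator is closed. In the analytic topology of $\PP^{n-1}$, let $\mathcal Z$ be the sheaf of closed one-forms with logarithmic poles along $\mu(W)$. Residues of closed forms are constant on each local branch, and each branch has its own logarithmic differential. So there is an exact sequence
\[
0\to\Omega^1_{\mathrm{closed}}\to\mathcal Z\to\mu_*\C_W\to0 .
\]
We have $H^2(\PP^{n-1},\Omega^1_{\mathrm{closed}})=F^1H^3(\PP^{n-1},\C)=0$, where $F^1$ is the Hodge filtration. Hence $H^1(\mathcal Z)\to H^1(W,\C)$ is surjective. So is $H^1(W,\C)\to H^1(W,\mathscr O_W)$.

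Choose a class in $H^1(\mathcal Z)$ with nonzero image in $H^1(W,\mathscr O_W)$. It defines a class in $H^1(\PP^{n-1},\Omega^1(\log\mu(W)))$ that is killed by $\dd$. By GAGA this class is algebraic. Its pullback to $X^\circ$ is the required $\nu$.
\end{proof}

For a reduced example we must move the closed class away from $\eta=0$. Adding a square does this.

\begin{lemma}\label{lem:suspension}
There is an irreducible admissible polynomial $v$ in six variables such that $N^1(v)=0$, all weights of $N(v)$ are odd, and $N^2(v)$ contains a nonzero class killed by $\dd-\frac12(\dd v/v)\wedge$.
\end{lemma}

\begin{proof}
Take $u(x)$ and $\nu$ from Lemma \ref{lem:elliptic} with $n=5$, and let the odd integer $\ell$ be the usual degree of $u$. Give each $x_i$ weight $2$ and a new variable $z$ weight $\ell$. Put $v=u+z^2$, of weight $2\ell$.

The singular points of $v=0$ have $z=0$ and $x$ singular on $u=0$. In particular this hypersurface is normal, so $v$ is irreducible. A logarithmic derivation $\delta$ of $u$ lifts to the logarithmic derivation $\delta+\frac12(\delta u/u)z\partial_z$ of $v$. It follows that $v$ is strongly Euler-homogeneous and Saito-holonomic.

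Write a $p$-form as $a+\dd z\wedge b$, where $a$ and $b$ do not involve $\dd z$. It lies in $\cA_v^p$ exactly when $2za=\dd u\wedge b$. So $a+\dd z\wedge b\mapsto b|_{z=0}$ gives an exact sequence
\begin{equation}\label{eq:suspension}
0\to z\,\Omega^{p-1}_{\C^5}[z]\to\cA_v^p\to\cA_u^{p-1}\to0,
\end{equation}
whose first term is free. At points with $x\ne0$ we get $\pd\cA^p_v\le\pd\cA_u^{p-1}+1$, and $v$ does not vanish on the punctured $z$-axis. By \eqref{eq:split}, $v$ is therefore tame off the origin. Also, for $p\geq 1$ and $q\le4$, \eqref{eq:split} and \eqref{eq:suspension} give
\[
H^q_\m(\Omega^p(\log v))\simeq H^q_\m(\Omega^{p-1}(\log u)),
\]
with an odd shift of weights. So $v$ is admissible, $N^1(v)=0$, and all weights of $N(v)$ are odd.

The map $\dd u\wedge\colon\Omega^1(\log u)\to\cA_u^2$ is surjective with free kernel. So $\dd u\wedge\nu$ is a nonzero closed class in $H^1(\C^5\setminus\{0\},\cA_u^2)$. Then
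\[
c=\dd z\wedge\dd u\wedge\nu\in H^1\big((\C^5\setminus\{0\})\times\C,\ \cA_v^3\big)
\]
is closed of weight $3\ell$. It is nonzero, because \eqref{eq:suspension} maps it to $\dd u\wedge\nu$.

The sheaves $\cA_v^p$ are locally free along the punctured $z$-axis, which has codimension five. Removing this axis does not change $H^1$. So $c$ is a closed class in $H^1(\C^6\setminus\{0\},\cA_v^3)$. By \eqref{eq:split}, $\nu'=v^{-1}\iota_Ec$ is a nonzero element of $N^2(v)$. Finally, $\dd\iota_Ec=3\ell c$ and $\dd v\wedge\iota_Ec=2\ell vc$, so
\[
\dd\nu'+\beta\frac{\dd v}{v}\wedge\nu'=\big(3\ell+2\ell(\beta-1)\big)v^{-1}c .
\]
This vanishes for $\beta=-1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)--(c)]
In each case $K_F$ is torsion by Proposition \ref{prop:row}(a), and we apply Lemma \ref{lem:criterion}.

(a) Take $u$ from Lemma \ref{lem:elliptic} with $n=4$, and a general linear form $h$. Corollary \ref{cor:four} applies with $\gamma=0$. For $(u,h)$ the amplitude is $1$ at the point $(-1,-1)$, which has height two, and zero elsewhere. So (D) holds. For $(uh)$ the amplitude is $1$ at the point $-1$, which has height one, and zero elsewhere. So (D) fails.

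(b) Take $u$ from Lemma \ref{lem:elliptic} with $n=5$, and a general form $g$ of large degree. Put $f=ug^2$, and write $\eta=\beta_0\,\dd u/u+\beta_1\,\dd g/g$. By Propositions \ref{prop:row} and \ref{prop:lefschetz} and by \eqref{eq:cartan}, the amplitude vanishes unless
\begin{equation}\label{eq:bad}
\beta_1=0\quad\text{and}\quad-\beta_0\deg u\ \text{ is a weight of }N(u).
\end{equation}
For $(f)$ we have $\beta_0=s+1$ and $\beta_1=2s+1$. If $\beta_1=0$ then $\beta_0=1/2$, and $\deg u$ is odd. So \eqref{eq:bad} never holds, and $(f)$ satisfies (D).

For $(u,g^2)$, condition \eqref{eq:bad} defines finitely many closed points of $\C^2$. The amplitude is at most $2$ there, since $N^0(ug)=0$. At $\beta_0=\beta_1=0$, the class $\nu$ is nonzero and closed in $N^1(ug)$. So the amplitude is $2$ at that point, and (D) fails.

(c) Take $v$ from Lemma \ref{lem:suspension}, and a general weighted homogeneous $g$ whose degree is a large multiple of $2\ell$. It has at worst an isolated singularity, so it is irreducible. Put $f=vg$. The amplitude again vanishes unless \eqref{eq:bad} holds, with $v$ in place of $u$.

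For $(f)$ we have $\beta_0=\beta_1$, and zero is not a weight of $N(v)$. So $(f)$ satisfies (D). For $(v,g)$ the amplitude is nonzero at only finitely many closed points. It is at most $2$, since $N^0(vg)=N^1(vg)=0$. At $(\beta_0,\beta_1)=(-1/2,0)$, the class of Lemma \ref{lem:suspension} is nonzero and closed in $N^2(vg)$. So the amplitude is $2$ at that point, and (D) fails.
\end{proof}

\appendix

\section{Complexes over Regular Rings}

Both lemmas are variants of the acyclicity lemma of Peskine and Szpiro. In the second, the modules need not be finitely generated.

\begin{lemma}\label{lem:acyclic}
Let $P$ be a regular Noetherian ring, and let $\cL$ be a complex of finite $P$-modules in degrees $0,\dots,n$ with $\pd\cL^p\le p+\tau$. Suppose $H^j(\cL)$ is supported in codimension at least $n+\tau$ for each $j<n$. Then $H^j(\cL)=0$ for $j<n$.
\end{lemma}

\begin{proof}
Otherwise take the least $j<n$ with $H^j(\cL)\neq0$, and localize at an associated prime $\q$ of this module. Since $\height\q\ge n+\tau$, the Auslander--Buchsbaum formula gives $H^i_\q(\cL^p)=0$ for $p+i<n$. So the local hypercohomology $H^j_\q(\cL)$ vanishes. But by the choice of $j$ it equals $H^0_\q(H^j(\cL))\neq0$.
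\end{proof}

\begin{lemma}\label{lem:amplitude}
Let $C$ be a bounded complex of free $\C[S]$-modules in degrees at most $n$. Suppose that $H^i(C\otimes\kappa(\p))=0$ for every prime $\p$ and every $i<n-\height\p$. Then $C$ is exact in degrees less than $n$. Moreover, $\p$ is associated to $H^n(C)$ if and only if $H^{n-\height\p}(C\otimes\kappa(\p))\neq0$.
\end{lemma}

\begin{proof}
We may assume $C$ is not exact. Let $j$ be least with $H^j(C)\neq0$, and localize at a prime $\p$ of height $c$. The Koszul complex on a regular system of parameters resolves $\kappa(\p)$. The corner term of the resulting spectral sequence gives
\[
H^{j-c}(C\otimes\kappa(\p))=\Tor_c(\kappa(\p),H^j(C)_\p)\simeq\Hom(\kappa(\p),H^j(C)_\p).
\]
This is nonzero exactly when $\p$ is associated to $H^j(C)$. Such a prime exists, so the hypothesis forces $j=n$. The same formula then gives the last assertion.
\end{proof}

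\section{List of Symbols}

\begin{itemize}
\item $F_\pi$ merges the factors of $F$ along the partition $\pi$, and $\ft_\pi$ is the corresponding ideal of $\C[S]$.
\item $M_F=\D[S]/\D[S]\theta_F$, and $K_F$ is the kernel of $M_F\to\D[S]F^S$. Property (D) means $K_F=0$.
\item $\Sigma_F=R[Y,S]/\widetilde L_F$, where $\widetilde L_F$ is generated by the symbols of $\theta_F$.
\item $C_F$ is the logarithmic complex twisted by $\eta_F$, and $\cL_F=\gr C_F$.
\item $\amp_F(\p)$ is $n$ minus the lowest degree in which $C_F\otimes\kappa(\p)$ has cohomology.
\item $N^p(u)=H^2_\m(\Omega^p(\log u))$ and $N(u)=\bigoplus_{p\le n-3}N^p(u)$.
\item $\cA_f^p$ is the kernel of $\dd f\wedge$ on $\Omega^p$.
\end{itemize}

\end{document}
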